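\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Rigidity of products of Kirillov--Reshetikhin crystals]
{Rigidity of tensor products of Kirillov--Reshetikhin crystals with at most four factors at each node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a tensor product of Kirillov--Reshetikhin crystals with at most four factors at each node is the only connected regular affine crystal with its classical decomposition. We also show that a connected regular crystal with top weight $\la$, in which the weights $\la-\alpha_i$ have multiplicity at most two, is a tensor product of Kirillov--Reshetikhin crystals. These results hold in the nonexceptional types other than $A_1^{(1)}$ and $A_{2n}^{(2)}$, with a stronger hypothesis at the short node of $B_n$. The underlying uniqueness theorem includes the exceptional types. The bounds four and two are both optimal. In particular, the uniqueness of connected promotion operators conjectured by Bandlow, Schilling and Thi\'ery holds for four rectangles and fails for five.
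\end{abstract}

\maketitle

\section{Introduction}

The Kirillov--Reshetikhin (KR) modules $W^{r,s}$ are finite-dimensional modules over a quantized affine algebra $U_q'(\geh)$, attached to a classical node $r$ and an integer $s\ge1$. Their crystal bases $B^{r,s}$ were predicted in~\cite{HKOTT}. For nonexceptional $\geh$ they exist~\cite{OS} and have explicit models~\cite{Sh,S,FOS}. A model is usually identified with the crystal basis by a uniqueness theorem, which says that the $0$-arrows are forced by the others.

For types $D_n^{(1)}$, $B_n^{(1)}$, $A_{2n-1}^{(2)}$ and a nonspin node $r$, Schilling~\cite[Theorem 1.1]{S}, building on~\cite{FSS}, characterized her model of $B^{r,s}$ by four conditions. These are the classical decomposition, regularity, a distinguished element, and an automorphism exchanging the nodes $0$ and $1$. The uniqueness theorems of~\cite{OS,FOS} use instead the decompositions under two subalgebras of finite type. All these results concern one KR crystal.

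For tensor products, the closest result is that of Bandlow, Schilling and Thi\'ery~\cite[Theorem 1.2]{BST} in type $A_n^{(1)}$, $n\ge2$. They consider affine structures defined by a promotion operator, and prove that a product of two rectangular crystals has only one connected structure of this kind. They conjecture the same for any number of factors~\cite[Conjecture 1.4]{BST}. In this paper we find the exact number of factors up to which such uniqueness always holds. No diagram automorphism is assumed.

Throughout, $\geh$ is an affine algebra with nodes $I=\{0,\dots,n\}$, where $n\ge2$, and is not of type $A_{2n}^{(2)}$. Let $\geh_0$ be the subalgebra with nodes $I_0=I\setminus\{0\}$ and fundamental weights $\om_i$. Call $i\in I_0$ \emph{ordinary} if $\langle h_i,\alpha_j\rangle=-1$ for some $j\in I_0$. Every node is ordinary, except for the short node when $\geh_0$ is of type $B_n$ or $G_2$. In particular all nodes treated in~\cite{S} are ordinary.

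All crystals are finite. A crystal $B$ has \emph{top weight} $\la$ if $|B_\la|=1$ and $\wt B\subset\la-\sum_{i\in I_0}\Z_{\ge0}\alpha_i$. We then put
\[
 P_i(B)=\sum_{k\ge0}|B_{\la-k\alpha_i}|\,z^k\quad(i\in I_0),
 \qquad Q_s=1+z+\dots+z^s\quad(s\ge0).
\]

\begin{theorem}\label{thm:main}
Let $B$ and $B'$ be connected regular crystals with the same top weight and with $P_i(B)=P_i(B')$ for all $i\in I_0$. Suppose that $P_i(B)$ is a product of at most four polynomials $Q_s$ if $i$ is ordinary, and is a single $Q_s$ otherwise. Then $B\cong B'$.
\end{theorem}

\begin{corollary}\label{cor:KR}
Let $\geh$ be nonexceptional. A tensor product $\bigotimes_l B^{r_l,s_l}$ in which each ordinary node occurs at most four times, and any other node at most once, is the only connected regular crystal with its classical decomposition.
\end{corollary}

For two factors it is not necessary to know the classical decomposition in advance. One weight multiplicity at each ordinary node is enough.

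\begin{theorem}\label{thm:two}
Let $B$ be a connected regular crystal with top weight $\la$. Suppose that $|B_{\la-\alpha_i}|\le2$ if $i$ is ordinary, and that $P_i(B)$ is a single $Q_s$ otherwise. Then $P_i(B)=Q_{p_i}Q_{q_i}$ for some $p_i,q_i\ge0$, and these numbers determine $B$. If $\geh$ is nonexceptional, then
\[
 B\cong\bigotimes_{i\in I_0}B^{i,p_i}\ot B^{i,q_i},
\]
where $B^{i,0}$ is the trivial crystal.
\end{theorem}

For example, if $\geh$ is nonexceptional and $r$ is ordinary, a connected regular crystal with top weight $s\om_r$ is isomorphic to $B^{r,s}$ as soon as it has no classical component $B(s\om_r-\alpha_r)$. Neither bound can be raised.

\begin{theorem}\label{thm:sharp}
Let $\geh$ be of type $A_n^{(1)}$ with $n\ge5$.
\begin{enumerate}
\item There is a connected regular crystal which is isomorphic to $(B^{1,1})^{\ot5}$ as a classical crystal, but not as an affine crystal.
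\item There is a connected regular crystal $B$ with top weight $\la=6\om_1$ and $|B_{\la-\alpha_1}|=3$ which is not a tensor product of KR crystals.
\end{enumerate}
Both crystals are defined by promotion operators.
\end{theorem}

Thus the uniqueness assertion of~\cite[Conjecture 1.4]{BST} is true for up to four rectangles of each height, and false for five. We do not claim that the examples come from modules, so they do not bear on Kashiwara's conjecture about good crystals~\cite{K05}. We do not determine the best bounds separately for each type, or at the node that is not ordinary.

The proof reduces the problem to crystals of type $A_1^{(1)}$ on the edges of the weight polytope. This is in the spirit of the description of affine Mirkovi\'c--Vilonen polytopes by their $2$-faces~\cite{BKT}. We then treat an edge crystal as a carrier for the box-ball system. The use of crystals as carriers and of soliton scattering comes from~\cite{FOY}, and the link between time evolution and the Weyl group from~\cite{HKT}.

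Section~\ref{sec:regular} studies a regular crystal along the alcoves of the affine Weyl group. The edge crystals are constructed in section~\ref{sec:edge} and analyzed in section~\ref{sec:carrier}. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in section~\ref{sec:sharp}.

\section{Regular crystals}\label{sec:regular}

\subsection{Conventions}
The functions $\ve_i,\vp_i$ are the string lengths. Weights have level zero and are regarded as weights of $\geh_0$. A crystal is \emph{regular} if for every $J\subset I$ with $|J|=2$ each $J$-component is a highest weight crystal $B(\nu)$. We use Kashiwara's tensor product, which is opposite to that of~\cite{S}. Each factor contributes the signs $\m^{\ve_i}\p^{\vp_i}$, pairs $\p\m$ are cancelled, $e_i$ acts at the rightmost remaining $\m$, and $f_i$ at the leftmost remaining $\p$. Tensor products of regular crystals are regular.

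The affine Weyl group $W$ acts on a regular crystal by operators $S_w$, where $S_i=S_{s_i}$ reverses the $i$-strings~\cite[Section 7]{K94}. An element $b$ is \emph{extremal} if $S_wb$ is an end of its $i$-string for all $w$ and $i$. The element of top weight is denoted by $u$. A crystal with a top weight is \emph{simple} if its extremal elements are the $S_wu$. Simple crystals are connected, and their tensor products are simple~\cite{AK}. These notions apply to type $A_1^{(1)}$ as well, where no regularity condition is imposed.

\subsection{Root operators}
Let $\Delta$ be the root system of $\geh_0$. The real roots of $\geh$ are the $\gamma=\alpha+kd_\alpha\delta$ with $\alpha\in\Delta$ and $k\in\Z$, for certain $d_\alpha\in\{1,2,3\}$. Write $\bar\gamma=\alpha$. We view $\gamma$ as an affine function on a Euclidean space of dimension $n$, with zero set $H_\gamma$. The alcoves are the $wA$, $w\in W$, where $A$ is the fundamental alcove. Their faces of codimension one and two are called \emph{panels} and \emph{ridges}.

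Let $F\subset H_\gamma$ be a panel, and let $wA$ be the alcove containing $F$ on which $\gamma$ is positive. Then $\gamma=w\alpha_i$, where $i$ is the type of $F$. On a regular crystal define
\[
 e_{F,\gamma}=S_we_iS_w^{-1}.
\]
This operator adds $\bar\gamma$ to the weight. Since $S_ie_iS_i=f_i$, its partial inverse is $e_{F,-\gamma}$. The reflection $S_{s_\gamma}$ reverses its strings, and
\begin{equation}\label{eq:equiv}
 S_xe_{F,\gamma}S_x^{-1}=e_{xF,x\gamma}\qquad(x\in W).
\end{equation}

The panel $F$ is \emph{active} for $b$ if both $e_{F,\pm\gamma}b$ are nonzero. An \emph{outward step} across $F$ is a move $b\mapsto e_{F,\gamma}b\ne0$ with $(\bar\gamma,\wt b)\ge0$. Such a step exists exactly when $F$ is active, and it increases the norm of the weight. Every arrow of the crystal is an outward step, the reverse of one, or an application of some $S_i$.

\subsection{Ridges}
Let $\sigma$ be a ridge of $wA$ of type $J$, surrounded by $2m$ panels. The \emph{$\sigma$-component} $K$ of $b$ is the set generated from $b$ by the operators $e_{F,\gamma}$ with $F\supset\sigma$. It is the image under $S_w$ of the $J$-component of $S_w^{-1}b$.

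Let $H=H_\gamma$ contain $\sigma$. Let $\xi$ be a linear form with $\xi(\bar\gamma)=0$ and $\xi(\bar\beta)\neq0$ for all roots $\beta\ne\pm\gamma$ vanishing on $\sigma$. We call $b$ \emph{lateral at $(\sigma,H)$} if $\wt b$ maximizes some such $\xi$ on $\wt K$. The maximizing weights form one $\bar\gamma$-string and have multiplicity one in $K$. Hence, if $b$ is lateral and $F,F'$ are the two panels of $H$ containing $\sigma$, then:
\begin{enumerate}
\item[(L1)] $e_{F,\pm\gamma}b=e_{F',\pm\gamma}b$, and this element is lateral or zero;
\item[(L2)] all other panels containing $\sigma$ are inactive for $b$.
\end{enumerate}

\begin{lemma}\label{lem:ridge}
\begin{enumerate}
\item Suppose that the $m-1$ panels around $\sigma$ on one side of $H$ are inactive for $b$. Then either all panels around $\sigma$ are inactive, or $b$ is lateral at $(\sigma,H)$.
\item Suppose that $e_{G,\beta}b=0$ whenever $\sigma\subset G\subset H_\beta$ and $\xi(\bar\beta)>0$. Then $b$ is lateral at $(\sigma,H)$.
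\end{enumerate}
\end{lemma}

\begin{proof}
(1) The given side contains one of each pair of opposite alcoves around $\sigma$. So it contains an alcove $wA$ for which $\wt S_w^{-1}b$ is $J$-dominant or $J$-antidominant. The two cases are dual. We may therefore assume that $w=1$, $J=\{i,j\}$, and that $b\in B(\nu)$ has dominant weight.

If both panels of $A$ containing $\sigma$ are inactive, then $b$ is the highest weight element $u_\nu$, and all panels around $\sigma$ are inactive. Otherwise one of them, say of type $i$, lies in $H$. The given inactive panels are those crossed by $A,s_jA,s_js_iA,\dots$. Each of the $m-1$ reflections in the sequence $b,S_jb,S_iS_jb,\dots,b'$ then moves from the top of a string to its bottom. Thus $b=e_j^{\max}e_i^{\max}\cdots b'$, with $m-1$ factors. The product of the operators $e^{\max}$ along a reduced word for the longest element maps $B(\nu)$ to $u_\nu$~\cite{K93}. Hence $e_i^{\max}b=u_\nu$, and $b$ is lateral.

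(2) By (1) we may assume that all panels around $\sigma$ are inactive, so that $\wt b$ is an extremal weight of $K$. It is dominant for a positive system consisting of one of $\pm\gamma$ and the roots with $\xi>0$. Therefore it maximizes $\xi$.
\end{proof}

\subsection{The set of active panels}
Say that $b$ is \emph{striped along $H$} if the union of its active panels is a union, possibly empty, of hyperplanes parallel to $H$.

\begin{lemma}\label{lem:connected}
\begin{enumerate}
\item If $b$ is lateral at $(\sigma,H)$ for every ridge $\sigma\subset H$, then $b$ is striped along $H$.
\item If $b$ is not striped, then any two active panels are joined by a chain of active panels in which consecutive members share a ridge.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a gallery \emph{free} if it crosses only inactive panels. If $m$ consecutive panels around a ridge are inactive, then all $2m$ are, by Lemma~\ref{lem:ridge}(1), (L1) and (L2). Thus braid moves preserve freeness. By Tits' word theorem~\cite[Theorem 3.3.1]{BB}, if two alcoves are joined by a free gallery, then every minimal gallery between them is free. A \emph{region} is the union of the closed alcoves joined to a given one by free galleries. Generic segments define minimal galleries, so regions are convex. The active panels are the panels in their boundaries.

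Suppose that a region contains a hyperplane. Being convex, it is bounded by at most two hyperplanes parallel to that one. By Lemma~\ref{lem:ridge}(1) and (L2), the alcoves along the other side of a bounding hyperplane lie in a single region, which again contains a hyperplane. Continuing in this way, we see that $b$ is striped. Under the hypothesis of (1), property (L2) shows that some region contains $H$. This proves (1).

The boundary of a proper closed convex set with interior is a manifold, which is connected unless it consists of two parallel hyperplanes~\cite[Section 1]{Bu}. Hence in (2) the boundary panels of each region are connected through ridges. Along any gallery, two successive active panels bound a common region. This proves (2).
\end{proof}

\section{Edge crystals}\label{sec:edge}

\subsection{Definition}
Let $B$ be regular with top weight $\la$. For $i\in I_0$ put
\[
 E_i(B)=\{b\in B\mid \wt b\in\la-\Z\alpha_i\}.
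\]
Let $\xi_i$ be the linear form with $\xi_i(\alpha_i)=0$ and $\xi_i(\alpha_j)=1$ for $j\in I_0\setminus\{i\}$. The elements of $E_i(B)$ maximize $\xi_i$. Hence their active panels are parallel to $H_{\alpha_i}$. If $\bar\gamma=\pm\alpha_i$, they are lateral at every ridge of $H_\gamma$. By (L1), the restriction $e_\gamma$ of $e_{F,\gamma}$ to $E_i(B)$ does not depend on $F\subset H_\gamma$.

These roots $\gamma$ form a system of type $A_1^{(1)}$ with simple roots $\gamma_1=\alpha_i$ and $\gamma_0=d_{\alpha_i}\delta-\alpha_i$. The operators $e_{\gamma_0},e_{\gamma_1}$ make $E_i(B)$ a crystal of type $A_1^{(1)}$. By~\eqref{eq:equiv} they determine all the $e_\gamma$. Let $C_i(B)$ be the connected component of $u$ in $E_i(B)$.

\subsection{Reconstruction from the edges}

\begin{proposition}\label{prop:edges}
Let $B,B'$ be connected regular crystals with top weight $\la$. Suppose that $C_i(B)$ is simple and isomorphic to $C_i(B')$ for every $i\in I_0$. Then $B\cong B'$, and $E_i(B)=C_i(B)$ for all $i$.
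\end{proposition}

\begin{proof}
Let $Z=\bigcup_{w,i}S_wC_i(B)$. Let $B^\circ$ be the set of elements from which outward steps lead to some $S_wu$. Both sets are $W$-stable, $Z$ is closed under outward steps, and $Z\subset B^\circ$ by simplicity. Outward steps from $E_i(B)$ are given by the operators $e_\gamma$, so
\begin{equation}\label{eq:EC}
 B^\circ\cap E_i(B)=C_i(B).
\end{equation}
Define $Z'$ and $B'^\circ$ in the same way.

\emph{Step 1.} The isomorphisms $\psi_i:C_i(B)\to C_i(B')$ give a bijection $\psi:Z\to Z'$ by $\psi(S_wc)=S_w\psi_i(c)$. To see that it is well defined, note first that the weights $w\la$ have multiplicity one. Every other element of $Z$ is conjugate to some $c\in C_i(B)$ of dominant weight $\la-k\alpha_i$ with $k>0$, and this weight determines $i$. Its stabilizer in the finite Weyl group is generated by simple reflections, each of which is $s_i$ or fixes both $\la$ and $\alpha_i$. So if $w\in W$ fixes the weight, it permutes the roots $\gamma$ with $\bar\gamma=\pm\alpha_i$, and $S_wu\in\{u,S_iu\}$. Writing $c=e_{\beta_1}\cdots e_{\beta_l}u$, we get $S_wc=e_{w\beta_1}\cdots e_{w\beta_l}S_wu$. The same formula holds in $B'$, as required. The map $\psi$ commutes with $W$ and with outward steps.

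\emph{Step 2.} We show that every striped $b\in B^\circ$ lies in $Z$, by descending induction on the norm of the weight. Unless $b$ is some $S_wu$, there is an outward step $b^+=e_{F,\gamma}b\in B^\circ$. By Lemma~\ref{lem:ridge}(1), $b$ is lateral at all ridges of $H_\gamma$. So is $b^+$, by (L1). Thus $b^+$ is striped along $H_\gamma$, and $b^+\in Z$ by induction. If $b^+$ has an active panel, conjugate it into some $C_i(B)$. Then $\bar\gamma=\pm\alpha_i$, and $b\in C_i(B)$.

Otherwise we may assume that $b^+=u$. Then $(\bar\gamma,\la)>0$. Using the stabilizer of $\la$, we may also assume that $(\bar\gamma,\beta)\le0$ for every positive root $\beta\in\Delta$ orthogonal to $\la$. Choose $l\in I_0$ with $(\bar\gamma,\alpha_l)>0$, and suppose that $\bar\gamma\ne\alpha_l$. The roots $\alpha_l$ and $\beta=-s_{\bar\gamma}\alpha_l$ are positive and pair positively with $\bar\gamma$, hence with $\la$. Take a ridge $\sigma\subset H_\gamma\cap H_{\alpha_l}$. Both $s_l\la$ and $s_\beta\la$ are weights of the $\sigma$-component of $u$, and $\xi(\beta)=-\xi(\alpha_l)$ whenever $\xi(\bar\gamma)=0$. This contradicts the laterality of $u$ at $(\sigma,H_\gamma)$. Hence $\bar\gamma=\alpha_l$ and $b\in C_l(B)$.

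\emph{Step 3.} We extend $\psi$ by descending induction on the norm. Assume that it is a weight-preserving $W$-equivariant bijection between the parts of $B^\circ$ and $B'^\circ$ of norm $>\varrho$. Assume also that these parts are closed under outward steps, and that $\psi$ and $\psi^{-1}$ commute with such steps.

Let $b\in B^\circ\setminus Z$ have norm $\varrho$. Choose an outward step with $e_{F,\gamma}b\in B^\circ$, and put
\begin{equation}\label{eq:extend}
 \psi(b)=e_{F,-\gamma}\,\psi(e_{F,\gamma}b).
\end{equation}
Let $\sigma\subset F$ be a ridge and $K$ the $\sigma$-component of $b$. Let $b_0$ be its highest weight element with respect to a fixed alcove containing $\sigma$. Every element of $K$ can be moved to $b_0$ by reflections fixing $\sigma$ and outward steps across panels containing $\sigma$: make the weight dominant, raise, and repeat. Starting from $e_{F,\gamma}b$, we find that $b_0\in B^\circ$. Hence $K\subset B^\circ$.

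The element $\psi(b_0)$ is the highest weight element of a $\sigma$-component $K'$ of $B'$, and has the same weight as $b_0$. Regularity gives an isomorphism $\phi:K\to K'$. By following the moves just described, we see that $\phi=\psi$ on elements of norm $>\varrho$. Thus every outward step from $b$ across a panel containing $\sigma$ ends in $B^\circ$, and gives the same value $\phi(b)$ in~\eqref{eq:extend}. By Step 2 and Lemma~\ref{lem:connected}(2), this holds for all outward steps from $b$.

So $\psi(b)$ is independent of choices, and $\psi$ remains equivariant. We have $\psi(b)\in B'^\circ\setminus Z'$. Indeed, if $\psi(b)=\psi(c)$ with $c\in Z$, then $e_{F,\gamma}b=e_{F,\gamma}c$ and $b=c$. The same construction with $B$ and $B'$ exchanged gives the inverse map. This completes the induction.

Now $B^\circ$ is closed under $W$, under outward steps, and by definition under their reverses. Since $B$ is connected, $B^\circ=B$. Likewise $B'^\circ=B'$, and $\psi$ is an isomorphism. The last assertion is~\eqref{eq:EC}.
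\end{proof}

\subsection{A combinatorial $R$-matrix}
Let $V=\{\p,\m\}$ be the crystal of type $A_1^{(1)}$ with $f_1(\p)=e_0(\p)=\m$.

\begin{lemma}\label{lem:strong}
A nonempty subset of a connected $A_1^{(1)}$-crystal which is closed under $e_0,e_1$, or under $f_0,f_1$, is the whole crystal.
\end{lemma}

\begin{proof}
If $X$ is closed under $e_k$, then $\sum_{c\in X}\langle h_k,\wt c\rangle\ge0$, with equality only if $X$ is a union of $k$-strings. The sums for $k=0,1$ add up to zero. The other case is dual.
\end{proof}

\begin{proposition}\label{prop:R}
If $i$ is ordinary, then $C_i(B)\ot V\cong V\ot C_i(B)$.
\end{proposition}

\begin{proof}
Put $C=C_i(B)$. It suffices to prove that, for each monomial $\mathbf x$ in the four crystal operators of type $A_1^{(1)}$,
\begin{equation}\label{eq:monomial}
 \mathbf x(u\ot\p)\ne0\iff \mathbf x(\p\ot u)\ne0.
\end{equation}
Indeed, both elements are alone in their weights, so $\mathbf x(u\ot\p)\mapsto\mathbf x(\p\ot u)$ is then a well-defined isomorphism of their components. The first factors occurring in a component of $C\ot V$ form a set closed under $e_0,e_1$, and hence include $u$. Since $e_0(u\ot\p)=u\ot\m$, the crystal $C\ot V$ is connected. The map is onto by counting.

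To prove~\eqref{eq:monomial} we send a particle through $B$. Choose $j\in I_0$ with $\langle h_i,\alpha_j\rangle=-1$. In every affine type the level zero fundamental crystal $D=B^{j,1}$ is a finite regular crystal with top weight $\om_j$~\cite[Section 5]{K02}. Let $v$ be its top element. It is the only element with weight in $\om_j+\Z\alpha_i$. The only elements with weight in $\om_j-\alpha_j+\Z\alpha_i$ are $v_+=f_jv$ and $v_-=f_if_jv$.

Consider $D^{\ot L}\ot B\ot D^{\ot L}$, with positions numbered from $-L$ to $L$. Let $Y$ be the set of its elements with weight in $\la+2L\om_j-\alpha_j+\Z\alpha_i$. For $y\in Y$, exactly one factor does not maximize $\xi_i$. Call its position $p(y)$. For $p\ne0$ and $c\in E_i(B)$, let $(p;\epsilon,c)\in Y$ have $v_\epsilon$ at $p$, $c$ at $0$, and $v$ elsewhere.

For $w\in W$, let $y^w\in Y$ be obtained by applying $S_w$ to each factor of $S_w^{-1}y$. If $F$ is the panel of $wA$ in $H_{w\alpha_k}$, then the operators $e_{F,\pm w\alpha_k}$ are computed on $y^w$ by the tensor product rule. We compare $y^w$ with $y^{ws_k}$. Let $F\subset H_\beta$ with $\bar\beta$ positive, and assume that $p=p(y^w)$ satisfies $|p|\le L-2$.

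If $\bar\beta=\alpha_i$, then $p$ does not change. Suppose that $\bar\beta\ne\alpha_i$. Then $e_{F,\beta}$ kills all factors of $y^w$ away from $p$, and $e_{F,\beta}^2$ kills the factor at $p$. If $e_{F,\beta}$ kills that factor too, then $y^{ws_k}=y^w$. If not, then $\bar\beta\in\alpha_j+\Z\alpha_i$, so $e_{F,-\beta}v\ne0$. The one exceptional sign in the signature therefore cancels against a sign at a position $p'$ with $|p'-p|\le2$. This position is to the left if $\beta>0$ on $wA$, and to the right otherwise. The element $y^{ws_k}$ arises from $y^w$ by applying $e_{F,\beta}$ at $p$ and $e_{F,-\beta}$ at $p'$. We conclude that for $\bar\beta\ne\alpha_i$:
\begin{enumerate}
\item[(a)] $e_{F,\beta}y=0$, and $p$ changes by at most $2$;
\item[(b)] if $y^w=(p;\epsilon,c)$ with $|p|\ge2$, then $y^{ws_k}=(p';\epsilon,c)$, where $p'=p\mp1$ if $\bar\beta=\om_j-\wt v_\epsilon$, and $p'=p$ otherwise.
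\end{enumerate}

Fix panels $F_k\subset H_{\gamma_k}$ for $k=0,1$, and let monomials act on $Y$ through the operators $e_{F_k,\pm\gamma_k}$. Fix a translation $t\in W$ with $t\alpha_i=\alpha_i$ and $t\alpha_j\ne\alpha_j$. After possibly inverting $t$, there are positive integers $\ell,r$, independent of $L$, with the following properties.
\begin{enumerate}
\item[(i)] On elements with $|p|\le L-\ell$, the operators $e_{F_k,\pm\gamma_k}$ and $S_t^{\pm1}$ change $p$ by at most $\ell$, and $S_t$ commutes with $e_{F_k,\pm\gamma_k}$.
\item[(ii)] Let $\ell\le|p|\le L-\ell$. Apart from changing $p$, the operators $e_{F_k,\pm\gamma_k}$ act on $(p;\epsilon,c)$ as on $c\ot\epsilon$ if $p>0$, and as on $\epsilon\ot c$ if $p<0$. Moreover $S_t^{\pm1}(p;\p,u)=(p\mp r;\p,u)$.
\end{enumerate}
For (i), join $F_k$ to $t^{-1}F_k$ by a chain of panels in $H_{\gamma_k}$. Only a fixed finite set of alcoves is involved. By (a), Lemma~\ref{lem:ridge}(2) applies with $\xi=\xi_i$ at each ridge of the chain. Now use (L1) and~\eqref{eq:equiv}. For (ii), apply (b) along minimal galleries between $H_{\gamma_0}$ and $H_{\gamma_1}$. Here $r$ is the number of hyperplanes parallel to $H_{\alpha_j}$ separating $A$ from $tA$. Note that $S_t$ fixes $v$, $v_+$ and $u$, since their weights have multiplicity one.

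Let $\mathbf x$ have length $M$. Put $p_0=(M+2)\ell$, $L=2p_0+\ell$, and $y_a=S_t^a(p_0;\p,u)$. This orbit is periodic and $p(y_{-1})>p_0$. So there is a least $a>0$ with $|p(y_a)|>p_0$. Its weight shows that $y_a=(p_1;\p,u)$, and $|p_1|\le p_0+\ell$. If $p_1>0$, then $p(y_{a-1})=p_1+r>p_0$, which is impossible. Hence $p_1<-p_0$. By (i), $\mathbf xy_a=S_t^a\mathbf xy_0$, and (ii) gives~\eqref{eq:monomial}.
\end{proof}

\section{Carriers of type $A_1^{(1)}$}\label{sec:carrier}

In this section $C$ is a connected $A_1^{(1)}$-crystal with top element $u$ and an isomorphism $R:C\ot V\to V\ot C$. Put $N=\vp_1(u)$. An element of weight $\wt u-k\alpha_1$ has \emph{depth} $k$, and satisfies
\[
 \vp_1-\ve_1=\ve_0-\vp_0=N-2k.
\]
Depth is additive on tensor products. We say \emph{highest} for ``killed by $e_1$'', and write $n_k(C)$ for the number of highest elements of depth $k$. Note that $c\ot\m$ is highest exactly when $c$ is highest and $\vp_1(c)>0$. If $\vp_1(c)=0$, then $e_1(c\ot\m)=c\ot\p$.

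\subsection{Reading words}
Elements of $V^{\ot L}$ are written as words, and the letters $\m$ are called \emph{balls}. Iterating $R$ gives an isomorphism $R:C\ot V^{\ot L}\to V^{\ot L}\ot C$. If $R(c\ot x)=x'\ot c'$, we say that the carrier $c$ reads $x$, outputs $x'$, and becomes $c'$.

\begin{lemma}\label{lem:reach}
Every element of $C$ is reached from $u$ by reading a word. The crystal structure on $C$ is determined by $u$, $N$ and the map $R$.
\end{lemma}

\begin{proof}
Let $\bar u=S_1u$. Applying $e_0^N$ and $f_1^N$ to $R(u\ot\p^N)=\p^N\ot u$ shows that $u$ and $\bar u$ can be reached from each other. Suppose that $R(u\ot x)=x'\ot c$. Then $R(u\ot f_0^kx)=f_0^k(x'\ot c)$, and the last factor runs through $c,f_0c,f_0^2c,\dots$ as $k$ increases. The same holds with $\bar u,f_1$ in place of $u,f_0$. Both claims now follow from Lemma~\ref{lem:strong}.
\end{proof}

For $c$ in $C$ or $C\ot V$, the \emph{future} $\kappa(c)$ is the output on reading $\p\p\p\cdots$. Its positions are numbered from $0$, and we omit trailing letters $\p$. Call $c$ \emph{tame} if the carrier eventually becomes $u$, that is, if the number of balls in $\kappa(c)$ is the depth of $c$. Then $R(c\ot\p^M)=\kappa(c)\ot u$ for large $M$. Hence a tame element is determined by its future, tameness is constant on $1$-strings, and
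\[
 \ve_1(c)=\ve_1(\kappa(c)),\qquad \kappa(e_1c)=e_1\kappa(c)
 \qquad\text{for tame $c$.}
\]
We call $C$ tame if all its elements are.

A word $x$, taken up to leading letters $\p$, is \emph{absorbed} if $R(u\ot x)=\p\cdots\p\ot c$ for some $c$. We then write $c=[x]$. Distinct absorbed words give distinct elements, and $e_0[x]=[e_0x]$ whenever $e_0[x]\ne0$. An absorbed word $x$ is \emph{hidden} if $[x]$ is highest. Prefixes of hidden words are hidden: if $x=x_1x_2$, then $[x_1]\ot x_2$ corresponds to the highest element $\p\cdots\p\ot[x]$.

\subsection{Solitons}
A \emph{configuration} is a word indexed by $\Z$ with finitely many balls. Let $Tw$ be the output when $u$ reads $w$ from the far left. The map $T$ commutes with shifts and does not increase the number of balls. If $w$ has a ball, so does $Tw$, since otherwise there would be infinitely many absorbed words.

Let $Uw$ be obtained by interchanging the letters of every pair $\p\m$ cancelled in the $1$-signature of $w$. This bijection is the box-ball evolution, moving to the left. A word on the positions $\ge0$ is highest exactly when its image under $U$ has all balls at positions $\ge0$. A \emph{$j$-train} is a nonempty configuration whose blocks of consecutive balls all have length $j$ and are separated by gaps of length at least $j$.

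We use the soliton property of the box-ball system~\cite{TS,TNS}: for large $a$, the blocks of $U^aw$ have weakly decreasing lengths from left to right, and $U$ moves each block by its length. Thus a nonempty $w$ is a $j$-train exactly when $U^2$ shifts it by $-2j$. If a nonempty $w$ is not a train, then $U^{2a}w$ splits into two nonempty parts whose distance tends to infinity.

For $j>i\ge0$, let $\Sigma_{j,i}(x,y)$ be the configuration with balls at
\[
 \bigl[\min(x,y),\,\min(x+j,y+i)\bigr)\ \cup\
 \bigl[\max(x,y)+2i,\,\max(x+j,y+i)+2i\bigr).
\]
For $i=0$ this is the single block $[x,x+j)$.

\begin{lemma}\label{lem:soliton}
We have $TU^2=U^2T$, and $T$ maps $j$-trains to $j$-trains. There are integers $v_0=0,v_1,v_2,\dots$ such that
\begin{equation}\label{eq:two}
 U\Sigma_{j,i}(x,y)=\Sigma_{j,i}(x-j,y-i),\qquad
 T\Sigma_{j,i}(x,y)=\Sigma_{j,i}(x+v_j,y+v_i).
\end{equation}
If $C$ is tame, it is simple.
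\end{lemma}

\begin{proof}
On a highest word, $S_1$ acts as $U$ followed by the exchange of $\p$ and $\m$ everywhere. The action of $S_0$ is symmetric. So if $w$ is cut off far from its balls, then $S_0S_1(u\ot w)=u\ot U^2w$. For any $c\in C$, the word part of $S_0S_1(Tw\ot c)$ agrees with $U^2Tw$ except in its last $3N$ letters, because $c$ contributes at most $N$ signs. Hence $TU^2=U^2T$.

It follows that $T$ preserves $j$-trains. In particular it shifts a single block of length $j$ by some amount $v_j$. The blocks of $U(\m^p\p^a\m^q)$ end where the original blocks begin, and the second has length $\min(a,q)$. This gives the first formula in~\eqref{eq:two}. The second holds for $y-x\gg0$, since the carrier returns to $u$ between the blocks. It follows in general because $U^2$ increases $y-x$.

Finally, let $c$ be tame and extremal, with $\langle h_1,\wt c\rangle\ge0$. Then $c\ot\p^M$ is extremal, and so is $\kappa(c)\ot u$. Hence all the configurations $U^a\kappa(c)$ stay at positions $\ge0$. This forces $\kappa(c)$ to have no balls, so $c=u$.
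\end{proof}

We record three consequences. First, suppose that a nonempty $w$ is not a train, and that $T$ preserves the number of balls of all configurations with fewer balls. Splitting $U^{2a}w=w_1\cup w_2$ for large $a$, we get
\begin{equation}\label{eq:split}
 U^{2a}Tw=Tw_1\cup Tw_2.
\end{equation}
Second, for $i\ge1$ a future $\Sigma_{j,i}(x,y)$ is highest exactly when $x\ge j$ and $y\ge i$. Third, for $0\le i<j$ and $a\ge i$ we have $\m^j\p^a\m^i=\Sigma_{j,i}(0,j+a-2i)$. Measured from the end of this word, its image under $T$ is $\Sigma_{j,i}(x,v_i-3i)$ with $x=v_j-j-a-i$. Therefore
\begin{gather}
 \m^j\p^a\m^i\text{ is hidden}\iff v_j\ge2j+a+i\text{ and }v_i\ge4i,\label{eq:hidden}\\
 \kappa[\m^j\p^a\m^i]=\p^i\m^i\p^{x}\m^j\qquad\text{if $v_i=4i$ and $x\ge i$.}\label{eq:future}
\end{gather}
In particular $v_1\le n_1(C)+1$.

\begin{lemma}\label{lem:fast}
If $v_1\le4$, $j\ge2$ and $v_j>2j$, then $N>2j$ and $v_1\ge3$.
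\end{lemma}

\begin{proof}
The element $h=[\m^j\p]$ is highest, so $N\ge 2j$. Its future is $\p^x\m^j$ with $x=v_j-j-1\ge2$. By~\eqref{eq:two}, $\kappa(h\ot\m)=\Sigma_{j,1}(x,v_1-2)$, which has no ball at $x+1$. If $N=2j$, this future would be $f_1(\p^x\m^j)$, which has one. So $N>2j$. Then $h\ot\m$ is highest, and $v_1-2\ge1$.
\end{proof}

\subsection{Critical trains}
Write a train as a word $w=x\m$ ending in its last ball. Call it \emph{critical} if it has at least two blocks, $x$ is absorbed, and $[x]\ot\m$ is highest. Then $x$ is hidden, $w$ is absorbed, and $\ve_1[w]\le1$. Applying~\eqref{eq:hidden} to prefixes, we see that a critical $j$-train with first gap $a$ satisfies
\begin{equation}\label{eq:critical}
 v_i\ge4i\quad(i<j),\qquad j\le a\le v_j-3j+1.
\end{equation}

\begin{lemma}\label{lem:tame}
If $C$ is tame, then every element has the form $[x]$. If $C$ is not tame, then some critical train loses balls under $T$.
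\end{lemma}

\begin{proof}
Let $\mathcal T\subset C$ be the set of tame elements. Let $l$ be the least depth of an $h\in\mathcal T$ for which $h\ot\m$ is not tame. By Lemma~\ref{lem:reach}, $l=\infty$ exactly when $C$ is tame. In depths $\le l$, the map $R$ sends $\mathcal T\ot V$ into $V\ot\mathcal T$, and hence onto it.

Starting from $c_0\in\mathcal T$ of depth $\le l$, we can thus solve $R(c_{a+1}\ot\epsilon_a)=\p\ot c_a$ with all $c_a\in\mathcal T$. The depths do not increase, so eventually $\epsilon_a=\p$. After that some $c_a$ repeats. Its future has no balls, so it is $u$. Thus $c_0$ has the form $[x]$.

If $l<\infty$, write $h=[x]$. The configuration $w=x\m$ loses balls, while configurations with fewer balls do not. By~\eqref{eq:split} and Lemma~\ref{lem:soliton}, $w$ is a train with at least two blocks. Also $h\ot\m$ is highest, since otherwise $e_1$ would map it to one of the tame elements $e_1h\ot\m$ and $h\ot\p$.
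\end{proof}

\begin{lemma}\label{lem:square}
Suppose that $R(p\ot\m)=\p\ot q$, and that $q$ and $e_0q\ne0$ are both highest. Then
\[
 R(q\ot\p)=\p\ot f_1p\iff R(e_0q\ot\p)=\p\ot f_1e_0p.
\]
\end{lemma}

\begin{proof}
We have $\vp_0(q)=\vp_0(p)+1\ge1$. Also $\ve_0(q)\ge2$, because $e_0q$ is highest. Hence $e_0f_1$ and $f_1e_0$ both send $\p\ot q$ to $\m\ot e_0q$. On $p\ot\m$ they can act only on the first factor, so $e_0f_1p=f_1e_0p\ne0$. The second equation is therefore obtained by applying $e_0$ to the first.
\end{proof}

We now compare $C$ with a product of KR crystals. Let $B_s$ be the $A_1^{(1)}$-crystal with $s+1$ elements that is a single string for each color. As a carrier it picks up a ball whenever it holds fewer than $s$, and drops one at each $\p$ whenever it can~\cite{FOY}. Let
\[
 C'=B_{s_1}\ot B_{s_2}\ot B_{s_3}\ot B_{s_4},\qquad s_1+s_2+s_3+s_4=N,\quad s_l\ge0.
\]
This is a tame carrier. Its evolution $T'$ shifts every $j$-train by
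\[
 v'_j=\sum_l\min(j,s_l)\le\min(4j,N).
\]
Call the train $w=\m^j\p^j\m^j$ \emph{anomalous} for $C$ if it is critical but not hidden, and $v_j=4j\ge v_{j+1}$.

\begin{lemma}\label{lem:critical}
Suppose that $n_k(C)\le n_k(C')$ for all $k$, and that $v_i\le v'_i$ for all $i\le j$. Then a critical $j$-train has exactly two blocks, and it is either anomalous or shifted by $v_j$ under $T$.
\end{lemma}

\begin{proof}
First let $w=\m^j\p^a\m^j$ be critical. By~\eqref{eq:critical}, $v_i=4i$ for $i<j$. Moreover either $a=v_j-3j+1$, or else $a=j$ and $v_j=4j$. Put
\[
 h=[\m^j\p^a\m^{j-1}],\qquad c=[w],\qquad b=v_{j+1}-3j.
\]
Since $w\m=\Sigma_{j+1,j}(a-j,0)$, the element $c\ot\m$ is tame, and
\begin{equation}\label{eq:cminus}
 \kappa(c\ot\m)=\Sigma_{j+1,j}(b,\,v_j-2j-a).
\end{equation}

\emph{Case 1: $a=v_j-3j+1$.} The element $g=[\m^j\p^{j-1}\m^{j-1}]$ is highest and has the same depth as $h$. So $g\ot\m$ is highest. Since $\m^j\p^{j-1}\m^j=\Sigma_{j+1,j-1}(0,1)$, the future of $g\ot\m$ is $\Sigma_{j+1,j-1}(b+2,j-1)$. Hence $b\ge j-1$, and
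\begin{align*}
 \kappa(g)&=\p^{j-1}\m^{j-1}\p^{a+1}\m^j,\\
 \kappa(g\ot\m)&=\p^{j-1}\m^{j-1}\p^{b+2}\m^{j+1},\\
 \kappa(c\ot\m)&=\p^{j-1}\m^{j}\p^{b+1}\m^{j+1}.
\end{align*}
If $b\ge j$, this shows that $e_1(c\ot\m)=g\ot\m$, so $c=f_1g$. If $b=j-1$, then $\ve_1(c\ot\m)=2$. As $\ve_1(c)\le1$, we get $\ve_1(c)=1$, $\vp_1(c)=0$ and $N=4j-1$. Then $v_j\le N$ gives $a=j$, and $e_1^2(c\ot\m)=e_1c\ot\p$ has future $\kappa(g)$. Again $c=f_1g$. Thus $\kappa(c)=\p^{j-1}w$, which says that $w$ is shifted by $v_j$.

\emph{Case 2: $a=j$, $v_j=4j$, and $c$ is not highest.} Then $c\ot\m$ is not highest, so $b\le j$ by~\eqref{eq:cminus}. The train is anomalous.

In the remaining cases $a=j$, $v_j=4j$, and $c$ is highest. We must prove that $\kappa(c)=\p^jw$. By~\eqref{eq:future}, this follows if $R(c\ot\p)=\p\ot f_1h$.

\emph{Case 3: $j\ge2$.} Put $p=[\m^j\p^{j+1}\m^{j-2}]$ and $q=[\m^j\p^{j+1}\m^{j-1}]$. These are highest elements with $e_0p=h$ and $e_0q=c$. Their futures are $\p^{j-2}\m^{j-2}\p^{j+1}\m^j$ and $\p^{j-1}\m^{j-1}\p^j\m^j$, so $R(q\ot\p)=\p\ot f_1p$. Apply Lemma~\ref{lem:square}.

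\emph{Case 4: $j=1$.} Here $h=[\m\p]$, $c=[\m\p\m]$ and $N\ge4$. If $N=4$, then $\ve_1(c\ot\m)=1$, which forces $b=1$ in~\eqref{eq:cminus}. Hence $\kappa(c)=e_1(\p\m\p\m\m)=\p\m\p\m$, as required.

Let $N\ge5$. Then $c\ot\m$ is highest, so $v_2\ge5$. The elements $e_0h=[\m\m\p]$ and $e_0c=[\m\m\p\m]$ have futures $\p^{v_2-3}\m\m$ and $\p\m\p^{v_2-4}\m\m$. If $v_2\ge6$, then $e_0c$ is highest and $R(e_0c\ot\p)=\p\ot f_1e_0h$. Apply Lemma~\ref{lem:square} with $p=h$ and $q=c$.

If $v_2=5$, then $c^*=e_1e_0c$ is highest with future $\p\m\p\m$, and we must show that $c=c^*$. For $N=5$ the widths $s_l$ are $2,1,1,1$, so $n_2(C)\le n_2(C')=3$. Both $c$ and $c^*$ differ from the highest elements $[\m\m]$ and $[\m\m\p]$, so they are equal. For $N\ge6$, apply $e_0f_1$ to $R(h\ot\m)=\p\ot c$. With $d=e_0f_1h$ we obtain
\[
 R(d\ot\m)=\m\ot e_0c=f_1^2(\p\ot c^*).
\]
Since $\vp_1(d)\ge\ve_1(d)$ and $\ve_1(d\ot\m)=2$, we have $\vp_1(d)>0$. Thus $R(e_1^2d\ot\m)=\p\ot c^*$, and $e_1^2d$ is highest of depth one. As $n_1(C)\le3$, it is one of $[\m]$, $[\m\p]$, $[\m\p\p]$. The first is excluded by Lemma~\ref{lem:soliton} and the third by Case 1, because the futures would be wrong. Hence $e_1^2d=h$ and $c=c^*$.

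Finally, suppose that a critical $j$-train has three or more blocks. Its first two blocks form a critical train $w$ such that $w$ and $w\p$ are hidden. By the above, $w$ is shifted by $v_j\le4j$. The future of $[w\p]$ then begins with fewer than $j$ letters $\p$ followed by $j$ balls. It is not highest, a contradiction.
\end{proof}

\subsection{Rigidity of carriers}

\begin{proposition}\label{prop:four}
Suppose that $n_k(C)\le n_k(C')$ for all $k$. Then $C$ is simple. If equality holds for all $k$, then $C\cong C'$.
\end{proposition}

\begin{proof}
If $T=T'$, then $C$ is tame by Lemma~\ref{lem:reach}. Matching elements with equal futures gives a bijection $C\to C'$ compatible with $R$. It is an isomorphism by the same lemma.

Suppose that $T\ne T'$, and let $k$ be the least number of balls of a configuration on which they differ. We show that $C$ is tame and that $n_k(C)<n_k(C')$. By Lemma~\ref{lem:soliton}, this proves the proposition.

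We have $v_i=v_i'$ for $i<k$. The absorbed words with fewer than $k$ balls, and their futures, are the same for $C$ and $C'$. By Lemma~\ref{lem:tame} for $C'$ and the bounds on $n_l(C)$, they account for all elements of $C$ of depth $<k$. In particular
\begin{equation}\label{eq:low}
 \text{all elements of $C$ of depth less than $k$ are tame.}
\end{equation}

Let $w$ have $k$ balls, with $Tw\ne T'w$. By~\eqref{eq:split} it is a train. Let $h\in C$ and $h'\in C'$ be the carriers just before its last ball. They have the same future, but $h\ot\m$ and $h'\ot\m$ do not. Write $h=[x]$. If $h$ had depth $<k-1$, then $T$ and $T'$ would differ on $x\m$, against the choice of $k$. If $h\ot\m$ were not highest, applying $e_1$ would lead to that situation or to $\kappa(h)\neq\kappa(h')$. So either $w$ is critical, and then anomalous by Lemma~\ref{lem:critical}, or $w=\m^k$. In the latter case $v_k,v_k'\ge2k-1$, because $h\ot\m$ and $h'\ot\m$ are highest.

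We count hidden words with $k$ balls. For $C'$ there are $n_k(C')$, and for $C$ there are at most that many. A configuration on which $T=T'$ contributes equally to both counts. The block $\m^k$ contributes $\max(v_k-2k+1,0)$ for $C$, and similarly for $C'$. An anomalous train contributes $0$ for $C$ and $1$ for $C'$.

If no train with $k$ balls is anomalous, then $v_k\ne v_k'$, and the count gives $v_k<v_k'$. Suppose instead that $k=2j$ and that $\m^j\p^j\m^j$ is anomalous. Then $v'_k\ge v'_j=2k$, and we claim that $v_k\le2k$. For $j=1$ this is part of the definition. For $j\ge2$ we have $v'_{j+1}=v_{j+1}\le v'_j$. So all $s_l\le j$ and $N=v'_j=2k$, and the claim follows from Lemma~\ref{lem:fast}. In both cases
\begin{equation}\label{eq:slow}
 v_i\le v_i'\quad(i\le k),\qquad v_k<4k,
\end{equation}
and $C$ has fewer than $n_k(C')$ hidden words with $k$ balls.

Assume that $C$ is not tame. By Lemma~\ref{lem:tame}, some critical $j$-train $w$ loses balls. By~\eqref{eq:critical} and~\eqref{eq:slow} we have $j\le k$, so $w$ is anomalous by Lemma~\ref{lem:critical}. Then $v_j=4j$, and hence $j<k$. The $j$-train $Tw$ has only one block. After reading $w$, the carrier therefore remains forever at depth $j$, which contradicts~\eqref{eq:low}. Thus $C$ is tame, and Lemma~\ref{lem:tame} gives $n_k(C)<n_k(C')$.
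\end{proof}

\begin{proposition}\label{prop:twoC}
If $n_1(C)\le1$, then $C$ is simple, and its generating function by depth is $Q_{N-q}Q_q$ for some $q$.
\end{proposition}

\begin{proof}
We have $v_1\le2$, so there are no critical trains by~\eqref{eq:critical}. Hence $C$ is tame and simple, and its highest elements correspond to the hidden words. By Lemma~\ref{lem:fast} and~\eqref{eq:hidden}, no word $\m^j\p$ with $j\ge1$ is hidden. Since hidden words are closed under prefixes, they are the words $\m^j$ with $0\le j\le q$, for some $q$. The generating function is $\sum_{j=0}^qz^jQ_{N-2j}=Q_{N-q}Q_q$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:proof}

If $P_i(B)=Q_s$, then $E_i(B)$ is a single string for each color. Thus $C_i(B)=E_i(B)\cong B_s$, which is simple. This takes care of the node that is not ordinary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
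Let $i$ be ordinary. Write $P_i(B)=Q_{s_1}Q_{s_2}Q_{s_3}Q_{s_4}$, and let $C'$ be the corresponding product in section~\ref{sec:carrier}. By Proposition~\ref{prop:R}, the results of that section apply to $C_i(B)$. Since $E_i(B)$ and $C'$ have the same weight multiplicities,
\[
 n_k(C_i(B))\le n_k(E_i(B))=n_k(C').
\]
By Proposition~\ref{prop:four}, all the crystals $C_i(B)$ are simple. Proposition~\ref{prop:edges}, applied to the pair $B,B$, gives $C_i(B)=E_i(B)$. So equality holds above, and $C_i(B)\cong C'$. Likewise $C_i(B')\cong C'$. A second application of Proposition~\ref{prop:edges} gives $B\cong B'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KR}]
The crystal $B^{r,s}$ is regular~\cite{OS} and simple~\cite{O}, with top weight $s\om_r$. Its classical decomposition, recalled in~\cite[Section 1]{FOS}, contains no $B(s\om_r-k\alpha_r)$ with $k\ge1$. Hence $P_r(B^{r,s})=Q_s$, and $P_i(B^{r,s})=1$ for $i\ne r$. Tensor products of these crystals are connected. The polynomials $P_i$ are multiplicative and depend only on the classical decomposition, so Theorem~\ref{thm:main} applies.
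\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For ordinary $i$ we have $n_1(C_i(B))\le1$. By Propositions~\ref{prop:R} and~\ref{prop:twoC}, all $C_i(B)$ are simple. Proposition~\ref{prop:edges} gives $C_i(B)=E_i(B)$, so $P_i(B)=Q_{p_i}Q_{q_i}$ for some $p_i,q_i$. Now apply Theorem~\ref{thm:main}, taking $B'=\bigotimes_iB^{i,p_i}\ot B^{i,q_i}$ in the nonexceptional types.
\end{proof}

\section{Optimality}\label{sec:sharp}

Let $\geh$ be of type $A_n^{(1)}$. A \emph{promotion operator} on a crystal of tableaux in the letters $1,\dots,n+1$ is a map $\pr$ which rotates the content and satisfies $\pr^{n+1}=1$ and $\pr\circ f_i=f_{i+1}\circ\pr$ for $1\le i<n$~\cite{BST}. Setting $f_0=\pr^{-1}\circ f_1\circ\pr$ gives an affine crystal. It is regular, since any two nodes can be rotated into $I_0$.

\subsection{A construction of promotion operators}
We use the relation between crystals and dual equivalence~\cite{As,Ha}; see~\cite{MPW} for KR crystals. Let $X$ be a finite set of labels, each with a shape $\nu(x)\vdash N$. For every $\mu\vdash N-1$, let $\rho_\mu$ be a permutation of $\{x\mid\mu\subset\nu(x)\}$. Let $\mathcal S$ be the set of pairs $(x,t)$, where $t$ is a standard tableau of shape $\nu(x)$.

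Define a permutation $\pi$ of $\mathcal S$ as follows. Delete $1$ from $t$, rectify by jeu de taquin, and decrease all entries by one. Let $\mu$ be the resulting shape. The new label is $x'=\rho_\mu(x)$, and $N$ is placed in the cell $\nu(x')/\mu$.

\begin{lemma}\label{lem:promotion}
If $\pi^N=1$, then $\bigoplus_{x\in X}B(\nu(x))$ has a promotion operator. The resulting affine crystal is connected if $n+1\ge N$, exactly one label has shape $(N)$, and the $\rho_\mu$ generate a transitive group on $X$.
\end{lemma}

\begin{proof}
By standardization, a labeled semistandard tableau is a pair $(y,m)$. Here $m=(m_1,\dots,m_{n+1})$ is its content, and $y\in\mathcal S$ has no descent within the consecutive intervals of lengths $m_1,\dots,m_{n+1}$. Put
\[
 \pr^{-1}(y,m)=\bigl(\pi^{m_1}y,\,(m_2,\dots,m_{n+1},m_1)\bigr).
\]
Jeu de taquin preserves descents and commutes with elementary dual equivalences~\cite{Ha}. So $\pi$ carries descents and elementary dual equivalences within $[2,N]$ to those within $[1,N-1]$. Since $\pi^{m_1}=\pi^{m_1-N}$, the pair on the right satisfies the descent condition on all its intervals. Clearly $\pr^{n+1}=1$.

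We have $f_i(y,m)=(y',m-\alpha_i)$, where $y'$ is compatible with $m-\alpha_i$ and is obtained from $y$ by dual equivalences within the union of the $i$th and $(i+1)$st intervals. The result is $0$ if there is no such $y'$. Indeed, $f_i$ commutes with jeu de taquin, and a rectified tableau in two letters is determined by its shape and content. This description gives $\pr^{-1}f_{i+1}=f_i\,\pr^{-1}$ for $1\le i<n$.

The map $\pr$ permutes the affine components. It preserves the one containing the label of shape $(N)$, since only that label has elements whose content is a permutation of $(N,0,\dots,0)$. On content $(1^N,0,\dots,0)$, the map $\pr^{-1}$ realizes every change of label $x\mapsto\rho_\mu(x)$. Connectedness follows.
\end{proof}

We encode a standard tableau by the word listing the rows of its entries $1,2,\dots$. In the tables below, an orbit of $\pi$ is given by its sequence of labels. The word on the left encodes the entries $1,\dots,N-1$ of its first element. Each orbit can be checked directly from the definition of $\pi$.

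\subsection{Five factors}
Let $N=5$. Take labels $\mathsf a$; $\mathsf b_1,\dots,\mathsf b_4$; $\mathsf c_1,\dots,\mathsf c_5$; $\mathsf d_1,\dots,\mathsf d_6$; $\mathsf e_1,\dots,\mathsf e_5$; $\mathsf f_1,\dots,\mathsf f_4$; $\mathsf g$, of shapes $5$, $41$, $32$, $311$, $221$, $2111$, $1^5$ respectively. This is the classical decomposition of $(B^{1,1})^{\ot5}$. Put
\begin{align*}
 \rho_4&=\mathsf{(a\,b_1b_2b_3)(b_4)},\\
 \rho_{31}&=\mathsf{(b_1c_1c_2b_3d_1)(b_2d_2c_3d_3b_4d_4c_4d_5c_5d_6)},\\
 \rho_{22}&=\mathsf{(c_1c_2e_2c_5e_3e_4c_4e_5c_3e_1)},\\
 \rho_{211}&=\mathsf{(d_1e_1d_6f_3d_2e_2)(d_3f_2d_4e_5)(d_5f_1e_3e_4f_4)},\\
 \rho_{1111}&=\mathsf{(f_1f_2f_3f_4\,g)}.
\end{align*}
The $120$ elements of $\mathcal S$ form the following $24$ orbits of length five.
\[
\begin{array}{c|llll}
1111&\mathsf{a\,b_1c_1c_2b_3}&\mathsf{b_2d_2e_2d_1b_1}&\mathsf{b_3d_1e_1d_6b_2}&\mathsf{b_4d_4e_5d_3b_4}\\ \hline
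1112&\mathsf{b_1c_1c_2b_3d_1}&\mathsf{b_2d_2e_2c_5d_6}&\mathsf{b_3d_1e_1c_1c_2}&\mathsf{b_4d_4e_5c_3d_3}\\
    &\mathsf{c_2e_2d_1b_1c_1}&\mathsf{c_3e_1d_6b_2d_2}&\mathsf{c_4e_5d_3b_4d_4}&\mathsf{c_5e_3e_4c_4d_5}\\
    &\mathsf{d_3f_2f_3d_2c_3}&\mathsf{d_5f_1f_2d_4c_4}&\mathsf{d_6f_3f_4d_5c_5}&\\ \hline
1121&\mathsf{c_2e_2d_1e_1c_1}&\mathsf{c_3e_1d_6f_3d_2}&\mathsf{c_4e_5d_3f_2d_4}&\mathsf{c_5e_3e_4f_4d_5}\\
    &\mathsf{d_3f_2d_4e_5c_3}&\mathsf{d_5f_1e_3e_4c_4}&\mathsf{d_6f_3d_2e_2c_5}&\\ \hline
1122&\mathsf{e_4f_4d_5f_1e_3}&&&\\ \hline
1234&\mathsf{f_1e_3e_4f_4\,g}&&&
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Lemma~\ref{lem:promotion} gives a connected regular crystal. Consider its elements with label $\mathsf b_4$ whose content is a permutation of $(4,1,0,\dots,0)$. This set is stable under $\pr$, because $\pi(\mathsf b_4,12111)=(\mathsf b_4,11112)$ and $\pi^4=\pi^{-1}$. For $i\in I_0$ it is stable under $S_i$ and consists of ends of $i$-strings. By promotion the same holds for $i=0$. These elements are therefore extremal. The simple crystal $(B^{1,1})^{\ot5}$ has no extremal element of such a weight.
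\end{proof}

\subsection{Multiplicity three}
Let $N=6$. Take labels $\mathsf a$; $\mathsf b_1,\mathsf b_2$; $\mathsf c_1,\dots,\mathsf c_4$; $\mathsf d$; $\mathsf g$; $\mathsf e_1,\mathsf e_2,\mathsf e_3$; $\mathsf h_1,\mathsf h_2$, of shapes $6$, $51$, $42$, $411$, $33$, $321$, $222$ respectively. Put
\begin{gather*}
 \rho_5=\mathsf{(a\,b_1b_2)},\qquad
 \rho_{41}=\mathsf{(b_1c_1c_2c_3c_4b_2d)},\qquad
 \rho_{32}=\mathsf{(c_1g\,c_4e_3c_3e_2c_2e_1)},\\
 \rho_{311}=\mathsf{(d\,e_1e_2e_3)},\qquad
 \rho_{221}=\mathsf{(e_1e_3h_2e_2h_1)}.
\end{gather*}
Again $|\mathcal S|=120$. There are $18$ orbits of length six and $4$ of length three.
\[
\begin{array}{c|lll}
11111&\mathsf{a\,b_1c_1g\,c_4b_2}&\mathsf{b_2d\,e_1e_3d\,b_1}&\\ \hline
11112&\mathsf{b_1c_1g\,c_4b_2d}&\mathsf{b_2d\,e_1e_3c_3c_4}&\mathsf{c_2e_1e_3d\,b_1c_1}\\
     &\mathsf{c_3e_2h_1e_1c_1c_2}&\mathsf{c_4e_3h_2e_2c_2c_3}&\\ \hline
11121&\mathsf{b_1c_1g\,c_4e_3d}&\mathsf{b_2d\,e_1c_1g\,c_4}&\mathsf{c_2e_1e_3d\,e_1c_1}\\
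     &\mathsf{c_3e_2h_1e_1e_2c_2}&\mathsf{c_4e_3h_2e_2e_3c_3}&\\ \hline
11211&\mathsf{c_2e_1e_2h_1e_1c_1}&\mathsf{c_3e_2e_3h_2e_2c_2}&\mathsf{c_4e_3d\,e_1e_3c_3}\\ \hline
11212&\mathsf{c_1g\,c_4e_3d\,e_1}&\mathsf{c_2e_1e_2h_1e_1e_2}&\mathsf{c_3e_2e_3h_2e_2e_3}\\ \hline
11122&\mathsf{c_2e_1e_2}&\mathsf{c_3e_2e_3}&\\ \hline
11231&\mathsf{e_2h_1e_1}&\mathsf{e_3h_2e_2}&
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Lemma~\ref{lem:promotion} gives a connected regular crystal $B$ with top weight $6\om_1$ and $P_1(B)=1+3z+7z^2+\cdots$. If $B$ were a tensor product of KR crystals, $P_1(B)$ would be a product of three polynomials $Q_s$. In such a product the coefficient of $z^2$ is at most $6$.
\end{proof}

\end{document}
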